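\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DG}{\mathcal{D}_G}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\begin{document}
\title{Level surfaces of the geometric discord beyond Bell-diagonal states:\\ freezing excludes entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level surfaces of the geometric discord $\DG$ for arbitrary qubit-qudit states. If $\DG$ stays constant for a finite period under any local Lindblad semigroup that is dissipative on the measured qubit, the state must be separable. For unital noise the negativity forces a minimal decay rate, and for two qubits under phase flip we find all frozen states. We then compare $\DG$ with the original discord $\D$. The conjectured two-qubit hierarchy $2\DG\geq\D^2$ is proved for all states with $\D\leq1/10$, where it is tight, and up to a factor of two for the others. We also prove a converse bound with the optimal exponent.
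\end{abstract}

\maketitle

\section{Introduction}
Entanglement \cite{horodecki} does not exhaust the nonclassical features of a composite system, and quantum discord \cite{discord,hv} was introduced to measure correlations that even separable states can carry. Let $\rho$ be a state of a qubit A and a $d$-level system B, with $2\le d<\infty$. Let $\Pi_{\vec n}$ be the nonselective measurement of $\vec n\cdot\vec\sigma$ on A, whose outcomes have probabilities $p_\pm$ and leave B in the states $\rho^B_\pm$. The discord is $\D=\min_{\vec n}\D_{\vec n}$, where
\begin{equation}\label{discord}
\D_{\vec n}=S(\rho^A)-S(\rho)+\sum_\pm p_\pm S(\rho^B_\pm)
=S(\rho\|\Pi_{\vec n}\rho)-S(\rho^A\|\Pi_{\vec n}\rho^A).
\end{equation}
We write $\log$ for $\log_2$ and $H_2$ for the binary entropy. Since this minimum is hard to evaluate, Daki\'c et al.\ \cite{dakic} proposed the geometric discord. In the form given by Luo and Fu \cite{luofu} it reads
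\begin{equation}
\DG=\min_{\vec n}\|\rho-\Pi_{\vec n}\rho\|_2^2 ,
\end{equation}
with $\|\cdot\|_2$ the Hilbert-Schmidt norm. Throughout, both discords refer to measurements on A.

Mazzola et al.\ \cite{mazzola} discovered that $\D$ can be frozen for a finite period under dephasing, and Lang and Caves \cite{lang} explained this by its level surfaces. Yao, Li, Yin and Han \cite{yao} carried that picture over to $\DG$. They showed that a Bell-diagonal state whose geometric discord freezes under phase flip is separable. Song et al.\ \cite{song} treated a larger family. Song and Cao \cite{songcao} found the freezing conditions for all two-qubit X states under dephasing, and asked whether other states can freeze. Later work established freezing of contractive measures for Bell-diagonal states \cite{cianciaruso} and examined further families \cite{chanda,fu}. These works fix a class of states and a type of channel.

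Yao et al.\ also used plots of level surfaces to check, for Bell-diagonal states, the relation
\begin{equation}\label{GA}
2\DG\geq\D^2 ,
\end{equation}
which Girolami and Adesso \cite{ga} had observed numerically for two qubits. We know of no proof of Eq.~(\ref{GA}) on an open set of states containing the zero-discord states. In the opposite direction, Pinsker's inequality bounds the one-way deficit from below by $\DG$ \cite{sun}. That argument does not apply to $\D$, because of the subtracted term in Eq.~(\ref{discord}).

Here we remove the restrictions on both the state and the channel from the freezing theorem of Ref.~\cite{yao}, and we answer the question of Ref.~\cite{songcao}. We also prove Eq.~(\ref{GA}) for all weakly discordant two-qubit states, together with a converse. We do not prove Eq.~(\ref{GA}) in its whole range.

The paper proceeds as follows. Section 2 describes the level surfaces for general states. Section 3 applies them to decoherence and then compares the two discords. Section 4 concludes.

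\section{Level surfaces of geometric discord}
Any Hermitian operator on AB can be expanded as
\begin{equation}
\rho=\frac12\sum_{\mu=0}^3\sigma_\mu\otimes R_\mu,\qquad R_\mu=\Tr_A[(\sigma_\mu\otimes I)\rho],\qquad\sigma_0=I .
\end{equation}
Put $R(\vec m)=\sum_{i=1}^3m_iR_i$ and $K_{ij}=2\Tr R_iR_j$ for $i,j=1,2,3$. The Gram matrix $K$ has eigenvalues $k_1\geq k_2\geq k_3\geq0$ and orthonormal eigenvectors $\vec m_1,\vec m_2,\vec m_3$. Since $\|\rho-\Pi_{\vec n}\rho\|_2^2=(\Tr K-\vec n^TK\vec n)/4$, the direction $\vec m_1$ is optimal, and one recovers the known formula \cite{dakic,rau}
\begin{equation}\label{DG}
\DG=\tfrac14(k_2+k_3).
\end{equation}
For two qubits with local Bloch vectors $\vec x,\vec y$ and correlation matrix $T$, one has $K=\vec x\vec x^T+TT^T$.

The level surface $\DG=\kappa/4$ is therefore part of the algebraic hypersurface
\begin{equation}\label{surface}
\det[K-(\Tr K-\kappa)I]=\prod_{i<j}(\kappa-k_i-k_j)=0 .
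\end{equation}
For Bell-diagonal states $T=\mathrm{diag}(c_1,c_2,c_3)$, and Eq.~(\ref{surface}) describes the three cylinders $c_i^2+c_j^2=\kappa$ of Ref.~\cite{yao}. Two properties of this hypersurface will be used. An analytic curve that runs in it for a finite period never leaves it. Moreover, $k_2\leq\kappa$ at each of its points, whether or not $\rho$ is positive.

We also need to locate the entangled states. Cariello \cite[Theorem 3.2]{cariello} proved that a qubit-qudit state of operator Schmidt rank at most three is separable. Equivalently,
\begin{equation}\label{dependent}
R_0,R_1,R_2,R_3\ \text{linearly dependent}\quad\Longrightarrow\quad\rho\ \text{separable}.
\end{equation}
A quantitative counterpart involves the negativity $\mathcal N=\|\rho^{T_A}\|_1-1$. Unlike the two-qubit bound $\mathcal N^2\leq2\DG$ of Ref.~\cite{ga2}, it contains only the smallest eigenvalue of $K$.

\begin{lemma}\label{neg}
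Every qubit-qudit state satisfies $\mathcal N^2\leq2(d-1)k_3$.
\end{lemma}
\begin{proof}
Up to a unitary on A, $\rho^{T_A}$ equals $\rho-W$ with $W=\vec m_3\cdot\vec\sigma\otimes R(\vec m_3)$. Let $J$ project onto the negative eigenspace of $\rho-W$. That space contains no product vector, so its dimension is at most $d-1$ \cite{rana}. The positive eigenvalues of $W$ are the moduli of the nonzero eigenvalues of $R(\vec m_3)$. Hence
\[
\mathcal N=2\Tr J(W-\rho)\leq2\Tr JW\leq2\sqrt{d-1}\,\|R(\vec m_3)\|_2=\sqrt{2(d-1)k_3}.\qedhere
\]
\end{proof}

\section{Applications of level surfaces}
\subsection{Geometric discord under decoherence}
Let $\rho(t)=(e^{t\mathcal L_A}\otimes e^{t\mathcal L_B})\rho$, with arbitrary time-independent Lindblad generators. On the qubit \cite{gks},
\begin{equation}
\mathcal L_A(\varrho)=-i[H,\varrho]+\frac12\sum_{i,j=1}^3M_{ij}\Big(\sigma_i\varrho\sigma_j-\frac12\{\sigma_j\sigma_i,\varrho\}\Big),\qquad M\geq0 .
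\end{equation}
The total rate $\gamma=\Tr M$ vanishes only for unitary motion. The Bloch vector obeys $\dot{\vec r}=G\vec r+\vec b$, and the damping matrix $\Gamma=-(G+G^T)/2$ equals $\gamma I-\mathrm{Re}\,M$. Thus
\begin{equation}\label{Gamma}
0\leq\Gamma\leq\gamma I,\qquad\Tr\Gamma=2\gamma .
\end{equation}
This setting includes the amplitude damping, phase damping, depolarizing and flip channels of Ref.~\cite{yao}, their combinations, and arbitrary local Hamiltonians.

\begin{theorem}\label{main}
Let $\gamma>0$. If $\DG(\rho(t))$ is constant on a time interval of positive length, then $\rho(t)$ has operator Schmidt rank at most three and is separable for all $t\geq0$.
\end{theorem}
\begin{proof}
Call the constant $\kappa/4$. The formula for $\rho(t)$ defines an analytic curve of Hermitian operators for all real $t$, so Eq.~(\ref{surface}) holds at negative times as well. Hence for each $\tau>0$ there is a plane in $\mathbb R^3$ whose unit vectors $\vec m$ satisfy
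\[
\|R(\vec m;-\tau)\|_1\leq\sqrt d\,\|R(\vec m;-\tau)\|_2\leq\sqrt{d\kappa/2}.
\]
Here $R(\vec m;-\tau)$ is computed from $\rho(-\tau)$. The adjoint of $e^{-\tau\mathcal L_A}$ sends $\vec m\cdot\vec\sigma$ to $o_0I+(e^{-\tau G^T}\vec m)\cdot\vec\sigma$ for some real $o_0$. In terms of the operators $R_\mu$ of the initial state,
\[
o_0R_0+R(e^{-\tau G^T}\vec m)=e^{\tau\mathcal L_B}R(\vec m;-\tau).
\]
The channel $e^{\tau\mathcal L_B}$ contracts the trace norm, so the left side is bounded uniformly in $\tau$.

Suppose that the four $R_\mu$ are linearly independent. Then $|e^{-\tau G^T}\vec m|\leq L$ for all unit vectors of the plane, with $L$ independent of $\tau$. Two singular values of $e^{-\tau G^T}$ are thus at most $L$. By Eq.~(\ref{Gamma}), the third is at most $e^{\gamma\tau}$ and
\[
e^{2\gamma\tau}=\det e^{-\tau G^T}\leq L^2e^{\gamma\tau}.
\]
This fails for large $\tau$. So the $R_\mu$ are dependent and $\rho$ is separable by Eq.~(\ref{dependent}). Local channels preserve both properties.
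\end{proof}

The theorem has content for nonunital noise too. Let only A undergo generalized amplitude damping, with stationary Bloch vector $(0,0,x)$. Start from $\frac14(I+x\sigma_3\otimes I+c\,\sigma_1\otimes\sigma_1)$ with $0<x<c$ and $x^2+c^2\le1$. Then $K=\mathrm{diag}(c(t)^2,0,x^2)$, so $\DG=x^2/4$ until $c(t)$ has decayed to $x$.

For unital noise we can say how fast an entangled state must cross the level surfaces. Below, $\dot\D_G$ denotes the upper right derivative.

\begin{theorem}\label{rate}
If both local evolutions are unital, then at every time
\begin{equation}
\dot\D_G\leq-\frac{\gamma}{2}\,k_3\leq-\frac{\gamma}{4(d-1)}\,\mathcal N^2 .
\end{equation}
For two qubits the constant $1/4$ is optimal.
\end{theorem}
\begin{proof}
Unitality on A gives $\dot R_i=\sum_jG_{ij}R_j+\mathcal L_BR_i$. Keep the eigenvectors of $K$ fixed at their present values. Then $4\DG\leq\sum_{i=2,3}\vec m_i^TK\vec m_i$ at later times, with equality now. Consequently
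\begin{equation}\label{derivative}
\dot\D_G\leq\sum_{i=2,3}\Big(-\frac12k_i\,\vec m_i^T\Gamma\vec m_i+\Tr[R(\vec m_i)\,\mathcal L_BR(\vec m_i)]\Big).
\end{equation}
The traces are nonpositive, because unital channels contract the Hilbert-Schmidt norm. Equation (\ref{Gamma}) gives $\sum_{i=2,3}\vec m_i^T\Gamma\vec m_i\geq\gamma$. This proves the first inequality, and Lemma \ref{neg} gives the second.

For optimality, take $\rho=a\ket{00}\bra{00}+\ket\psi\bra\psi$ with $\ket\psi=\sqrt\epsilon\ket{01}+\sqrt a\ket{10}$ and $2a+\epsilon=1$. For small $\epsilon$,
\[
k_1=k_2=4a\epsilon,\qquad k_3=2\epsilon^2,\qquad\mathcal N=\sqrt{a^2+4a\epsilon}-a,
\]
so $\mathcal N^2/2k_3\to1$ as $\epsilon\to0$. Perturb the state arbitrarily little to make $k_1>k_2$, and dephase A along $\vec m_2$. Then $\dot\D_G=-\gamma k_3/2$.
\end{proof}

Now let two qubits undergo phase flip, so that their transverse Bloch components decay at rates $\gamma_A,\gamma_B>0$. In this case all frozen states can be listed.

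\begin{theorem}\label{list}
The geometric discord is frozen at a positive value for an initial period if and only if
\begin{equation}\label{frozen}
\rho=\tfrac14\big[I\otimes(I+\vec y\cdot\vec\sigma)+\vec n\cdot\vec\sigma\otimes(u_0I+\vec u\cdot\vec\sigma)+\sigma_3\otimes(v_0I+v_3\sigma_3)\big],
\end{equation}
where $\vec n$ is a unit vector with $n_3=0$, and
\[
u_0v_0+u_3v_3=0,\qquad u_0^2+|\vec u|^2>v_0^2+v_3^2>0 .
\]
For these states
\begin{equation}\label{frozenvalue}
\DG(t)=\tfrac14\min\big\{v_0^2+v_3^2,\ e^{-2\gamma_At}[u_0^2+u_3^2+e^{-2\gamma_Bt}(u_1^2+u_2^2)]\big\}.
\end{equation}
\end{theorem}
\begin{proof}
Here $\Gamma=\mathrm{diag}(\gamma_A,\gamma_A,0)$. Freezing requires every term of Eq.~(\ref{derivative}) to vanish at $t=0$. Since $k_2>0$, the vector $\vec m_2$ lies along the third axis and $R(\vec m_2)$ is diagonal. Then $\vec m_3^T\Gamma\vec m_3=\gamma_A$, so $k_3=0$ and $R(\vec m_3)=0$. This is Eq.~(\ref{frozen}) with $\vec n=\vec m_1$, and $u_0v_0+u_3v_3=0$ expresses $\Tr R(\vec m_1)R(\vec m_2)=0$.

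The evolution preserves this form and this orthogonality. The eigenvalues of $K(t)$ are therefore zero and the two entries in Eq.~(\ref{frozenvalue}). The second entry decreases strictly, so $\DG$ is initially constant exactly when that entry starts above the first.
\end{proof}

Equation (\ref{frozen}) is a nine-parameter family, and it is positive whenever the coefficients are small. The X states of Ref.~\cite{songcao} form the six-parameter subfamily $y_1=y_2=u_0=u_3=0$. The remaining members answer the question posed there.

Two examples show that neither assumption on A in Theorem \ref{main} can be dropped.

\textit{No noise on the measured qubit.} Take
\[
\rho=\tfrac14\big[I+\tfrac14(\sigma_2\otimes I+I\otimes\sigma_2)+\tfrac23\sigma_1\otimes\sigma_1+\tfrac13\sigma_3\otimes\sigma_3\big].
\]
Its eigenvalues are $0$, $\frac12$ and $\frac14(1\pm\sqrt{13}/6)$. Its partial transpose has the eigenvalue $\frac14(1-\sqrt5/2)<0$, so it is entangled. With phase flip on B alone, $K=\mathrm{diag}(\frac49e^{-2\gamma_Bt},\frac1{16},\frac19)$. Hence $\DG$ is frozen until $e^{-\gamma_Bt}=1/2$.

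\textit{A measured qutrit.} Let $X$ and $Z$ be the qutrit shift and clock matrices, and put
\[
\rho=\tfrac19\big[I-\alpha(X\otimes X+\mathrm{h.c.})-\beta(Z\otimes Z+\mathrm{h.c.})\big],\qquad\alpha=\tfrac25,\quad\beta=\tfrac15 .
\]
The two round brackets equal $3J_X-I$ and $3J_Z-I$, where $J_X,J_Z$ are projectors with $J_XJ_ZJ_X=J_X/3$. The least eigenvalue of $9\rho$ is then $(7-\sqrt{33})/10>0$. The partial transpose has the eigenvector $\sum_j\ket{j,-j}$ with eigenvalue $-1/45$, so $\rho$ is entangled.

A von Neumann measurement $\Pi$ acts on traceless qutrit operators as an orthogonal projection of rank two. Since $X,X^\dagger,Z,Z^\dagger$ are orthogonal, $\|\Pi X\|_2^2+\|\Pi Z\|_2^2\leq3$. Therefore
\[
\|\rho-\Pi\rho\|_2^2=\tfrac2{27}\big[\alpha^2(3-\|\Pi X\|_2^2)+\beta^2(3-\|\Pi Z\|_2^2)\big]\geq\tfrac29\min\{\alpha^2,\beta^2\},
\]
with equality in the eigenbasis of $X$ or of $Z$. Dephasing that damps all coherences of each qutrit equally reduces $\alpha$ and preserves $\beta$. So $\DG$ is frozen until $\alpha=\beta$.

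\subsection{Comparison between $\DG$ and $\D$ for arbitrary two-qubit states}
Write $g=\sqrt{2\DG}$, so that Eq.~(\ref{GA}) reads $\D\leq g$.

\begin{theorem}\label{compare}
For two-qubit states the following statements hold.

(a) Every state satisfies
\begin{equation}\label{twosided}
\frac{g^4}{6\ln2\,(1+g)^2}\leq\D\leq\sqrt2\,g ,
\end{equation}
and the exponents $4$ and $1$ are optimal as $g\to0$.

(b) If $g\leq1/10$ or $\D\leq1/10$, then $\D\leq g$.

(c) Every Bell-diagonal state satisfies $1-H_2(\frac{1+g}2)\leq\D\leq g$. The lower bound holds whenever $\vec x=0$, and it is attained for every $g\in[0,1]$.
\end{theorem}

The Bell-diagonal states $(c_1,c_2,c_3)=(\alpha,-\alpha,2\alpha-1)$ with $0\le\alpha\leq1/3$ have $\D=g=\alpha$ \cite{ga}. Thus (b) gives the exact minimum of $\DG$ at each fixed $\D\leq1/10$, and the exponent $1$ in (a) is optimal.

\medskip
\noindent\textit{The upper bound in (a).} We allow any $d$ for the moment. In the eigenbasis of $\vec m_1\cdot\vec\sigma$ write
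\[
\rho=\begin{pmatrix}P&C\\C^\dagger&Q\end{pmatrix},\qquad g=2\|C\|_2,\qquad\D\leq\Delta:=S(P\oplus Q)-S(\rho).
\]
Let $P=\sum_ja_j\ket{e_j}\bra{e_j}$ with $a_1\geq a_2\geq\dots$. Put $\ket{f_j}=C^\dagger\ket{e_j}/\sqrt{a_j}$, or zero if $a_j=0$, and $\beta_j=\langle f_j|f_j\rangle$. Positivity of $\rho$ gives
\begin{equation}\label{schur}
Q=\sum_j\ket{f_j}\bra{f_j}+E,\qquad E\geq0,\qquad\sum_ja_j\beta_j=g^2/4 .
\end{equation}
We use the standard representation $\Delta=\int_0^\infty\log[\det(s+P\oplus Q)/\det(s+\rho)]\,ds$. Taking a Schur complement and removing one rank-one term at a time yields $\Delta=\sum_jI_j$, where
\begin{equation}\label{Ij}
I_j=-\int_0^\infty\log\Big[1-\frac{a_j}{s+a_j}\bra{f_j}(s+Q_j)^{-1}\ket{f_j}\Big]ds,\qquad
Q_j=Q-\sum_{i<j}\frac{a_i\ket{f_i}\bra{f_i}}{s+a_i}.
\end{equation}
Since $Q_j\geq\ket{f_j}\bra{f_j}+E$, we have $I_j\leq\varphi(a_j,\beta_j)$, with
\[
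\varphi(a,b):=-\int_0^\infty\log\Big[1-\frac{ab}{(s+a)(s+b)}\Big]ds=(a+b)H_2\Big(\frac b{a+b}\Big).
\]
Gibbs' inequality states that
\begin{equation}\label{gibbs}
\varphi(a,b)\leq-a\log(1-q)-b\log q\qquad(0<q<1).
\end{equation}
For any $z>0$, the choice $q=2^{-2a/z}$ gives
\begin{equation}\label{F}
\varphi(a,b)\leq\frac{2ab}z+\frac z2F\Big(\frac{2a}z\Big),\qquad F(\lambda):=-\lambda\log(1-2^{-\lambda}),\quad F(0):=0 .
\end{equation}
In terms of $q=2^{-\lambda}$ one has $F=\log q\,\log(1-q)$. Because $-\ln(1-q)/q$ is increasing, the $q$-derivative of this product has the sign of $1-2q$. So $F$ increases on $[0,1]$, decreases on $[1,\infty)$, and has maximum $F(1)=1$.

If $g=0$ then $\Delta=0$. Otherwise, summing Eq.~(\ref{F}) with $z=g/\sqrt d$ gives $\D\leq\sqrt d\,g$. This bound can also be deduced from the bound on the quantum Jensen-Shannon divergence by the trace distance \cite{briet}. The finer formulas above are needed for (b).

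\medskip
\noindent\textit{Proof of (b).} In either case a counterexample would have $0<g\leq1/10$ and $\D>g$, so assume this. We show that $\rho$ is then very close to a state of rank two, for which a better measurement exists.

\textit{Step 1: the spectra of $P$ and $Q$.} Label the basis so that $\Tr P\geq1/2$. Let $b_1\geq b_2$ be the eigenvalues of $Q$, and put $\lambda_j=2a_j/g$ and $\mu_j=2b_j/g$. These four numbers add up to $2/g\geq20$. Equations (\ref{schur}) and (\ref{F}) with $z=g$ give
\begin{equation}\label{sum}
g<I_1+I_2\leq\varphi(a_1,\beta_1)+\varphi(a_2,\beta_2)\leq\frac g2\,[1+F(\lambda_1)+F(\lambda_2)].
\end{equation}
The same argument applies with $P$ and $Q$ exchanged. Hence
\begin{equation}\label{two}
F(\lambda_1)+F(\lambda_2)>1,\qquad F(\mu_1)+F(\mu_2)>1 .
\end{equation}

Next, $I_2\leq\lambda_2\beta_2+g/2$ and $\lambda_1\beta_1+\lambda_2\beta_2=g/2$. So $I_1>\lambda_1\beta_1$, and in particular $\beta_1>0$. Put $m=\max\{\beta_1,b_2\}$. Then $\bra{f_1}(s+Q)^{-1}\ket{f_1}\leq\beta_1/(s+m)$, and convexity of $u\mapsto-\log(1-u)$ gives
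\[
I_1\leq\frac{\beta_1}m\varphi(a_1,m)\leq\beta_1\log[e(1+a_1/m)].
\]
Since $\lambda_1\geq5$, the two bounds on $I_1$ imply
\begin{equation}\label{m}
m<\frac{a_1}{2^{\lambda_1}/e-1},\qquad\mu_2<\frac{\lambda_1}{2^{\lambda_1}/e-1}.
\end{equation}
The last expression decreases for $\lambda_1\geq5$. We combine Eqs.~(\ref{two}) and (\ref{m}) with these values of $F$, rounded upward:
\[
\begin{array}{c|cccccccccc}
\lambda&0.003&0.1&0.9&1.1&1.5&2&3&5&7&14\\\hline
F(\lambda)<&0.03&0.4&0.998&0.998&0.95&0.84&0.58&0.23&0.08&0.002
\end{array}
\]
\begin{itemize}
\item From $\lambda_1+\lambda_2\geq10$ and $\lambda_1\geq5$ we get, in turn, $\lambda_2<3$, $\lambda_1>7$, $\lambda_2<2$ and $\lambda_1>8$.
\item Then $\mu_2<0.1$, so $\mu_1<3$ and $\lambda_1>14$.
\item Then $\mu_2<0.003$, so $\mu_1<1.5$. Also $0.9<\lambda_2<1.1$, and hence $\lambda_1>2/g-2.61$.
\end{itemize}
Put $\eta=g^4/6$. We have $2^{2/g-2.61}>e(1+1/\eta)$. Indeed, at $g=1/10$ the left side exceeds $1.7\times10^5$ and the right side is below $1.64\times10^5$, and their ratio grows with $1/g$. So Eq.~(\ref{m}) gives $m<\eta$. Using $a_2\beta_2=g^2/4-a_1\beta_1$, we arrive at
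\begin{equation}\label{data}
\begin{gathered}
a_1>0.86,\qquad0.45g<a_2<0.55g,\qquad\beta_1,b_2<\eta,\qquad b_1<0.75g,\\
a_2\beta_2>0.248g^2,\qquad0.45g<\beta_2<0.56g,\qquad\Tr Q<0.76g .
\end{gathered}
\end{equation}
Moreover $\frac g2F(\lambda_1)\leq[(2^{\lambda_1}-1)\ln2]^{-1}<0.54\eta$. By Eq.~(\ref{sum}),
\begin{equation}\label{excess}
\varphi(a_1,\beta_1)+\varphi(a_2,\beta_2)<g+0.54\eta,\qquad\varphi(a_2,\beta_2)-I_2<0.54\eta .
\end{equation}

\textit{Step 2: the remainder $E$ is small.} Let $\epsilon$ and $\epsilon'$ be the diagonal entries of $E$ along $\ket{f_2}$ and orthogonal to it. Its off-diagonal entry has squared modulus at most $\epsilon\epsilon'$. Thus
\[
\beta_2\epsilon'\leq\det(\ket{f_2}\bra{f_2}+E)\leq b_1b_2 ,
\]
which gives $\epsilon'<1.7\eta$. Inverting a $2\times2$ matrix, we find for $s\geq0.01g$ that
\[
\bra{f_2}(s+Q_2)^{-1}\ket{f_2}\leq\frac{\beta_2}{s+\beta_2+\epsilon s/(s+\epsilon')}\leq\frac{\beta_2}{s+\beta_2+0.97\epsilon}.
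\]
The integrand of $I_2$ never exceeds that of $\varphi(a_2,\beta_2)$. On $0.01g\leq s\leq0.45g$ their difference is at least
\[
\frac1{\ln2}\,\frac{a_2\beta_2}{(s+a_2)(s+\beta_2)}\,\frac{0.97\epsilon}{s+\beta_2+0.97\epsilon}\geq\frac{0.97\epsilon}{4\ln2\times1.21g},
\]
where we used Eq.~(\ref{data}) and $\beta_2+\epsilon\leq\Tr Q$. Integration gives $\varphi(a_2,\beta_2)-I_2\geq0.127\epsilon$, so $\epsilon<4.3\eta$ by Eq.~(\ref{excess}). Hence $\delta:=\Tr E<g^4$, and
\begin{equation}\label{delta}
H_2(\delta)\leq g^4\log(e/g^4)<0.15g^2 .
\end{equation}

\textit{Step 3: a better measurement.} By Eq.~(\ref{schur}),
\[
\rho=\rho'+\ket1\bra1\otimes E,\qquad\rho'=\sum_{j=1}^2\ket{\Psi_j}\bra{\Psi_j},\qquad\ket{\Psi_j}=\sqrt{a_j}\ket0\ket{e_j}+\ket1\ket{f_j}.
\]
Put $w=\Tr\rho'=1-\delta$. The quantity $\D_{\vec n}$ is the conditional entropy of B after the measurement minus that before it, and it vanishes on product states. The conditional entropy of a mixture is at least the average over its two components, and exceeds that average by at most $H_2(\delta)$. Therefore
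\begin{equation}\label{mix}
\D(\rho)\leq w\D(\rho'/w)+H_2(\delta).
\end{equation}
The operator $\rho'$ has the same $a_j$ and $\ket{f_j}$ as $\rho$. So Eqs.~(\ref{Ij}) and (\ref{excess}) give $w\D_{\vec m_1}(\rho'/w)<g+0.54\eta$. In this expression, $w$ times the average entropy of B is at least $\varphi(a_1,a_2)$, the contribution of the block $P$.

Following Koashi and Winter \cite{kw}, purify $\rho'/w$ with a third qubit. Von Neumann measurements on A then correspond to the two-element pure-state decompositions of the state of the other two qubits. That state has rank at most two. By the theorem of Hill and Wootters \cite{hill}, it has such a decomposition in which both members have the concurrence of the mixture. This concurrence is at most the average concurrence produced by measuring along $\vec m_1$, which is at most $2(\sqrt{a_1a_2}+\sqrt{\beta_1\beta_2})/w$. Hence some measurement makes $w$ times the average entropy of B equal to $\varphi(a_1',a_2')$, where
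\[
a_1'+a_2'=w,\qquad a_1'\geq a_2',\qquad\sqrt{a_1'a_2'}\leq\sqrt{a_1a_2}+\sqrt{\beta_1\beta_2}.
\]
Equation (\ref{data}) and $w=a_1+a_2+\beta_1+\beta_2$ now give
\[
a_2'(w-a_2')\leq a_1a_2+g\sqrt\eta+\eta\beta_2<a_1a_2+0.042g^2,\qquad a_2(w-a_2)>a_1a_2+0.248g^2 .
\]
The difference of the left sides is $(a_2-a_2')(w-a_2-a_2')$, and the second factor lies in $[0,1]$. So $a_2-a_2'>0.2g^2$. Apply Eq.~(\ref{gibbs}) with $q=a_2/(a_1+a_2)$, and note that $a_2(\beta_1+\beta_2)\leq g^2/4$:
\begin{align*}
\varphi(a_1',a_2')-\varphi(a_1,a_2)&\leq(\beta_1+\beta_2)\log\Big(1+\frac{a_2}{a_1}\Big)-(a_2-a_2')\log\frac{a_1}{a_2}\\
&\leq\frac{g^2}{4\times0.86\ln2}-0.2g^2\log\frac{0.86}{0.055}<-0.36g^2 .
\end{align*}
With Eqs.~(\ref{delta}) and (\ref{mix}) this yields
\[
\D(\rho)<g+0.54\eta-0.36g^2+0.15g^2<g,
\]
a contradiction. Part (b) is proved.

\medskip
\noindent\textit{The lower bound in (a).} We compare second derivatives, as Fuchs and Caves \cite{fuchs} did for the Holevo bound. Choose axes so that the direction minimizing $\D_{\vec n}$ is $\vec e_3$, and put $\Theta=T-\vec x\vec y^T$. If $\rho^B$ is pure, then $\D=g=0$. Otherwise, measure B along a unit vector $\vec v$. The outcomes have probabilities $w_\pm=(1\pm\vec y\cdot\vec v)/2$ and leave A with the Bloch vectors
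\[
\vec r_\pm=\vec x\pm\vec h/(2w_\pm),\qquad\vec h=\Theta\vec v .
\]
Monotonicity of the relative entropy in Eq.~(\ref{discord}) gives
\begin{equation}\label{jensen}
\D\ln2\geq\sum_\pm w_\pm f(\vec r_\pm)-f(\vec x),\qquad f(\vec r)=\ell(|\vec r|)-\ell(r_3),
\end{equation}
where $\ell(u)=[1-H_2(\frac{1+u}2)]\ln2$ and $\ell'(u)=\operatorname{artanh}u$.

For $|\vec r|<1$ put $\Sigma=I-\vec r\vec r^T$ and $\vec h'=\vec h-h_3\Sigma\vec e_3/(1-r_3^2)$. Since $\operatorname{artanh}u\geq u+u^3/3$ for $u\ge0$, the second derivative of $f$ along $\vec h$ satisfies
\[
f''\geq\vec h^T\Sigma^{-1}\vec h-\frac{h_3^2}{1-r_3^2}+\frac{|\vec r\times\vec h|^2}3
=\vec h'^T\Sigma^{-1}\vec h'+\frac{|\vec r\times\vec h|^2}3\geq|\vec h'|^2+\frac{|\vec r\times\vec h|^2}3 .
\]
Direct substitution shows that
\[
\vec h-h_3\vec e_3=(1-r_3^2)\vec h'-r_3\,\vec e_3\times(\vec r\times\vec h).
\]
The Cauchy-Schwarz inequality then gives $|\vec e_3\times\vec h|^2\leq[(1-r_3^2)^2+3r_3^2]f''\leq3f''$. On the segment joining $\vec r_\pm$ we also have $\vec r\times\vec h=\vec x\times\vec h$, so $|\vec x\times\vec h|^2\leq3f''$. The parameter $\pm1/(2w_\pm)$ has mean zero and variance at least one. Hence the right side of Eq.~(\ref{jensen}) is at least $\frac12\inf f''$. For every unit vector $\vec v$ we conclude that
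\begin{equation}\label{nu}
|\vec e_3\times\Theta\vec v|\leq\nu,\qquad|\vec x\times\Theta\vec v|\leq\nu,\qquad\nu:=\sqrt{6\D\ln2}.
\end{equation}

By Eq.~(\ref{DG}), $\sqrt2\,g\leq\|(I-\vec n\vec n^T)[\vec x,\ \vec x\vec y^T+\Theta]\|_2$ for every unit vector $\vec n$, where the square bracket is a $3\times4$ matrix. The projector has rank two. Taking $\vec n=\vec e_3$ in this bound, Eq.~(\ref{nu}) gives $g\leq|\vec x|+\nu$. Taking $\vec n$ along $\vec x$ gives $g|\vec x|\leq\nu$. Thus $g^2\leq(1+g)\nu$, which is the lower bound in Eq.~(\ref{twosided}).

The states $\frac14(I+\epsilon\sigma_1\otimes I+\epsilon\sigma_3\otimes\sigma_3)$ have $g^2=\epsilon^2/2$ and
\[
\D\ln2\leq\ell(\sqrt2\epsilon)-2\ell(\epsilon)=\tfrac23g^4+O(g^6).
\]
So the exponent $4$ is optimal, and the constant is within a factor of four of the best one as $g\to0$.

\medskip
\noindent\textit{Proof of (c).} By a local unitary we may assume that $|c_3|$ is the largest $|c_i|$. The eigenvalues of $\rho$ are $(w_j\pm z_j)/2$, where the pairs $(w_j,z_j)$ are $\frac12(1\pm c_3,|c_1\mp c_2|)$, labelled so that $w_1\leq w_2$. We have $z_1^2+z_2^2=g^2$, $z_1\leq w_1$ and $w_2-w_1=|c_3|\geq z_1+z_2$. Therefore $w_2\geq g+z_1$. Using $1-H_2(\frac{1+u}2)\leq u^2$, for $g>0$ we get
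\[
\D\leq\sum_jw_j\Big[1-H_2\Big(\frac{1+z_j/w_j}2\Big)\Big]\leq z_1+\frac{z_2^2}{g+z_1}=g .
\]

If $\vec x=0$, then $\D_{\vec n}$ is the Holevo quantity of the equiprobable states $\rho$ and $(\vec n\cdot\vec\sigma\otimes I)\rho(\vec n\cdot\vec\sigma\otimes I)$. Their trace distance is $2\|C_{\vec n}\|_1\geq2\|C_{\vec n}\|_2\geq g$, where $C_{\vec n}$ is the off-diagonal block of $\rho$ in the measured basis. They can thus be distinguished with success probability at least $(1+g)/2$. The Holevo and Fano inequalities give $\D\geq1-H_2(\frac{1+g}2)$. Equality holds at $(c_1,c_2,c_3)=(g,-g,1)$. This completes the proof of Theorem \ref{compare}.

\section{Discussion and Conclusions}
The separability found in Ref.~\cite{yao} for Bell-diagonal states under phase flip is an instance of a general law. A trajectory that follows a level surface of $\DG$ stays in the hypersurface (\ref{surface}) when continued backward in time. Dissipation on a measured qubit allows this only for operator Schmidt rank at most three. Thus no entangled qubit-qudit state has frozen geometric discord under such noise. For unital noise the statement is robust, since a small decay rate already implies a small negativity. It fails for a measured qutrit, and it fails when only the unmeasured party decoheres.

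For two qubits we have also confined the level surfaces of $\D$ between those of $\DG$, with optimal exponents on both sides. At fixed $\D\leq1/10$ the smallest value of $2\DG$ is exactly $\D^2$. The largest value is of order $\sqrt\D$, and we have determined it asymptotically to within a factor of two. Among Bell-diagonal states the largest value is given exactly by Theorem \ref{compare}(c), which settles for that class the upper boundary left undetermined in Refs.~\cite{ga,yao}.

Equation (\ref{GA}) remains open for general two-qubit states with $2\DG>1/100$, where we have proved only $4\DG\geq\D^2$. Any proof must use the dimension of B. Indeed, a Bell state with a maximally mixed ancilla attached to B \cite{piani} has $\D=\sqrt{d/2}\,g$ for even $d$, so the growth with $d$ in our bound $\D\leq\sqrt d\,g$ is necessary.

\end{document}
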